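# The critical exponent for Cucker–Smale flocking on digraphs with time-varying delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ha and Kim proved that the delayed Cucker–Smale model with weight $(1+r^2)^{-\beta}$ on a rooted digraph of depth $\gamma$ flocks unconditionally if $2\beta\gamma<1$. They conjectured that $1/(2\gamma)$ is the critical exponent. We prove a stronger criterion in which $\gamma$ is replaced by an index $\ell\le\gamma$. We obtain the optimal range $\beta\le 1/2$, for arbitrary bounded delays, on all connected undirected graphs, all hierarchies of undirected groups and all directed cycles. We then construct, for every $\gamma$, a digraph of depth $\gamma$ on which alignment can fail for every $\beta>1/(2\gamma)$, even in dimension one and with arbitrarily small delays. Thus the conjectured threshold is exact for the class of digraphs of depth $\gamma$, but not for each individual digraph.

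## 1. Introduction

Let $G$ be a loopless digraph on $N\ge2$ agents. Write $i\to j$, or $j\in\mathcal N_i$, if $i$ listens to $j$. We study the following system in $\mathbb R^d$, introduced in [1]:

$$
\dot x_i=v_i,\qquad
\dot v_i(t)=\sum_{j\in\mathcal N_i}\psi\big(|x_j(t-\tau_{ij}(t))-x_i(t)|\big)\big(v_j(t-\tau_{ij}(t))-v_i(t)\big).\tag{1}
$$

The weight $\psi:[0,\infty)\to(0,\kappa]$ is nonincreasing and locally Lipschitz. The standard example is $\psi_\beta(r)=\kappa(1+r^2)^{-\beta}$. The delays $\tau_{ij}:[0,\infty)\to[0,\tau]$ are continuous. Initial data are $C^1$ paths on $[-\tau,0]$ with $v_i=\dot x_i$.

A solution *flocks* if all $x_i-x_j$ stay bounded and all $v_i-v_j$ tend to zero. Flocking is *unconditional* if this holds for all initial data. Put

$$
D(t)=\max_{i,j}\max_{s,s'\in[t-\tau,t]}|v_i(s)-v_j(s')|,\qquad
X_0=\max_{i\to j}\max_{s\in[-\tau,0]}|x_i(0)-x_j(s)|.
$$

Let $V_0$ be the largest initial speed, and let $\Lambda=\kappa\max_i|\mathcal N_i|$.

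We assume that $G$ is *rooted*, meaning that some agent is reachable from every agent. Its *depth* and *coalescence diameter* are

$$
\gamma=\min_k\max_i\operatorname{dist}(i,k),\qquad
\delta=\max_{i,j}\min_k\max\{\operatorname{dist}(i,k),\operatorname{dist}(j,k)\}\le\gamma .
$$

### Previous results

Dong, Ha and Kim [1, Theorem 3.1] extended the undelayed result of Dong and Qiu [2]. They proved flocking if, for some $\rho>0$,

$$
\sqrt d\,\mathcal D\le \frac{e^{-\Lambda\gamma(3\tau+2)}}{2\gamma(2\tau+1)(1+\Lambda)^\gamma}\,\rho\,\psi(X_0+\rho)^\gamma .\tag{2}
$$

Here $\mathcal D$ is the coordinatewise initial velocity diameter, so $D(0)\le\sqrt d\,\mathcal D$. For $\psi_\beta$ this gives unconditional flocking when $2\beta\gamma<1$. In [1, §6.2] they conjectured that $1/(2\gamma)$ is the threshold.

Cicolani, Continelli and Pignotti [3, 4] also allow communication failures. For (1), their results give unconditional flocking when $\int^\infty\psi^\gamma=\infty$. To my knowledge this is the best condition for general digraphs with delays. Without delays, Cotil [5] obtained the range $2\beta\delta<1$.

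The exponent $1/2$ is known in special cases:

- with delays, for complete graphs [6, 7] and hierarchical leadership [8];
- without delays, for symmetric and scrambling graphs (see [5]) and group-hierarchical multi-leadership [9];
- without delays and for $d=1$, for every rooted digraph [10].

I know of no earlier non-flocking solution of (1) on a rooted digraph with $\int^\infty\psi=\infty$. So it was not known whether the dependence on the depth is real.

### New results

Decompose $G$ into strongly connected components. Exactly one of them, $C_0$, is *closed*, meaning that no edge leaves it. Call a component *reciprocal* if $i\to j$ implies $j\to i$ for all $i,j$ in it. Singletons are reciprocal. Define

$$
\ell(C)=\begin{cases}
1,& C\text{ reciprocal},\\
\text{the coalescence diameter of }C_0,& C=C_0\text{ not reciprocal},\\
\max_{i\in C}\operatorname{dist}(i,G\setminus C),&\text{otherwise},
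\end{cases}
\qquad \ell=\max_C\ell(C).
$$

Paths starting in $C_0$ stay in $C_0$, so $\ell\le\delta\le\gamma$. The gap is unbounded: an undirected path has $\ell=1$ and $\delta=\gamma=\lfloor N/2\rfloor$.

**Theorem 1.** The solution flocks, and $D$ decays exponentially, under either of the following conditions.

**(a)** With $T=\delta(\tau+1)+\tau$,
$$
D(0)<\frac{e^{-\Lambda T}}{2T(1+\Lambda)^\delta}\int_{X_0}^\infty\psi(r)^\delta\,dr .
$$

**(b)** The number $Q=\sup_{r\ge0}\psi(r)/\psi(r+2\tau V_0)$ is finite, and
$$
K\,D(0)<\int_{X_0}^\infty\psi(r)^\ell\,dr ,
$$
where $K$ is a constant depending only on $G,\kappa,\tau,Q$.

Condition (2) implies (a), because $T\le\gamma(2\tau+1)$ and $\psi<1+\Lambda$.

**Corollary 2.** For $\psi_\beta$, flocking is unconditional for all bounded delays if $2\beta\ell\le1$. If $C_0$ is a directed cycle, one may take $\ell(C_0)=1$ in this statement.

For example, the four-agent digraph used in [1] to support the conjecture is a directed triangle with one follower. It has $\gamma=\delta=2$ and $\ell=1$. Its threshold is therefore $1/2$ rather than $1/4$.

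No digraph allows $\beta>1/2$. To see this, take $d=1$, zero delays, $v_i(0)=i$ and $x_i(0)=iL$ with $L$ large. As long as all $|v_i-i|\le1/4$, we have $|v_i-i|\le N^2\int_0^\infty\psi(L+t/2)\,dt<1/4$. So the velocities never align.

The next theorem shows that the dependence on the graph cannot be removed.

**Theorem 3.** For every $\gamma\ge1$ there is a rooted digraph $G_\gamma$ of depth $\gamma$ with the following property. For all $\beta>1/(2\gamma)$, $\kappa>0$, $\tau>0$ and $d\ge1$, there are continuous delays with values in $[0,\tau]$ and a solution of (1) with $\psi=\psi_\beta$ whose velocities converge to two different limits.

Consequently, for $\tau>0$, **flocking holds for all digraphs of depth $\gamma$, all delays and all data if and only if $2\beta\gamma\le1$.** Corollary 2 forces $\ell(G_\gamma)=\gamma$. Hence the same equivalence holds with $\ell$ in place of $\gamma$.

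System (1) is not Galilean invariant. The construction uses this through a common drift velocity, which is large when $\tau$ is small. It also uses delays that keep oscillating, and in dimension one this is unavoidable.

**Theorem 4.** Let $d=1$ and $\int^\infty\psi=\infty$. Suppose each $\tau_{ij}$ has finite total variation on $[0,\infty)$, as constant delays do. Then flocking is unconditional on every rooted digraph.

We do not determine the threshold of every individual digraph, nor the threshold for constant delays when $d\ge2$.

Section 2 proves the positive results. Sections 3–5 prove Theorem 3.

## 2. Proofs of the flocking results

Let $a_{ij}(t)$ be the weights in (1), with $a_{ij}=0$ for non-edges. Set $X(t)=X_0+\int_0^tD$. For $i\to j$ and $\sigma\in[0,\tau]$, integration gives $|x_i(t)-x_j(t-\sigma)|\le X(t)$. Hence, on every edge,

$$
\underline a(t):=\psi(X(t))\le a_{ij}(t)\le\kappa .
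$$

The function $\underline a$ is nonincreasing. For a set $W$ of agents write

$$
(\mathcal L_Wf)_i(t)=\sum_{j\in W}a_{ij}(t)\big(f_j(t-\tau_{ij}(t))-f_i(t)\big).
$$

For a unit vector $e$, the projections $u_i=e\cdot v_i$ solve $\dot u=\mathcal L_Wu$ on every closed set $W$. The weights are nonnegative, so the usual comparison principle applies. In particular, the maximum of $u$ over $W\times[t-\tau,t]$ is nonincreasing and the minimum is nondecreasing. We call their difference the *oscillation* on $W$. It follows that $D$ is nonincreasing and all speeds are at most $V_0$.

In the spirit of Ha and Liu [11], we use the identity

$$
\int_{X_0}^{X(\infty)}\psi(r)^m\,dr=\int_0^\infty\underline a(t)^mD(t)\,dt. \tag{3}
$$

### 2.1 Proof of Theorem 1(a)

We combine propagation along paths, as in [1], with the coalescence idea of [5]. Put $T_m=m(\tau+1)+\tau$ and $b_m=e^{-\Lambda T_m}(1+\Lambda)^{-m}$.

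**Lemma 5.** Let $\dot f=\mathcal L_Wf$ on a closed set $W$, with $f\ge0$ from time $t_0-\tau$ on. If $i\in W$ and $\operatorname{dist}(i,k)\le m$, then
$$
f_i(t)\ge b_m\,\underline a(t_0+T_m)^m f_k(t_0)\qquad\text{for }t\in[t_0+T_m-\tau,\ t_0+T_m].
$$

*Proof.* Let $a=\underline a(t_0+T_m)$. The functions $g_j=e^{\Lambda(t-t_0)}f_j$ are nondecreasing for $t\ge t_0$. If $j\to j'$, then $\dot g_j(t)\ge a\,g_{j'}(t-\tau)$ on $[t_0+\tau,t_0+T_m]$. Thus $g_j(s+\tau+1)\ge a\,g_{j'}(s)$ for $t_0\le s\le t_0+T_m-\tau-1$. Iterate along a path of length $n\le m$, and use $a^n\ge(a/(1+\Lambda))^m$. ∎

Let $[u_-,u_+]$ be the range of $u$ over all agents on $[t_0-\tau,t_0]$. Given $i,j$, choose $k$ within distance $\delta$ of both. Apply Lemma 5 to $u_+-u$ at $i$ and to $u-u_-$ at $j$, and add the results. Taking the supremum over $e$ gives

$$
D(t_0+T)\le\big(1-b_\delta\,\underline a(t_0+T)^\delta\big)D(t_0). \tag{4}
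$$

Therefore
$$
\int_{(n+1)T}^{(n+2)T}\underline a^\delta D\le \frac{T}{b_\delta}\big(D(nT)-D((n+1)T)\big),
\qquad
\int_0^T\underline a^\delta D\le \frac{T}{b_\delta}D(0).
$$
So (3), with $m=\delta$, is at most $2TD(0)/b_\delta$. Condition (a) now forces $X(\infty)<\infty$. Relative positions are then bounded, and (4) gives exponential decay. ∎

### 2.2 Reciprocal components

On a reciprocal component, the distances in $a_{ij}$ and $a_{ji}$ differ by at most $2\tau V_0$. Hence $a_{ij}\le Qa_{ji}$. This is the type-symmetry of Hendrickx and Tsitsiklis [12], studied with delays by Proskurnikov and Calafiore [13]. We need a quantitative consequence of it.

**Lemma 6.** Suppose $a_{ij}\le Qa_{ji}$ for $i,j\in W$. There is $c>0$, depending only on $|W|,Q,\Lambda,\tau$, with the following properties. Let $f$ be nonnegative from time $s-\tau$ on and locally absolutely continuous from time $s$ on.

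**(i)** Suppose $\dot f\ge\mathcal L_Wf$, and $f_i(s)\ge\theta$ on a nonempty set $Z\subset W$. Put
$$A=\sum_{i\in Z,\ j\in W\setminus Z}(a_{ij}+a_{ji}),$$
and let $s'\le\infty$ be the first time at which $\int_{s+\tau}^{s'}A=1$. Then $f_i\ge c\theta$ on $[s,s']$ for $i\in Z$. If $s'<\infty$, then also $f_j(s')\ge c\theta$ for some $j\in W\setminus Z$.

**(ii)** Suppose $\dot f\ge\mathcal L_Wf-kf+g$, where the scalar $k(t)$ and the vector $g(t)$ are bounded and nonnegative. Then
$$
\sum_if_i(t)\ge c\,e^{-\int_s^tk}\int_s^t\sum_ig_i .
$$

*Proof.* We use induction on $|W|$. Note first that multiplying $f$ by $\exp\int_s^tk$ for $t\ge s$ removes the term $-kf$ from the differential inequality, because this factor is nondecreasing and at least one.

(i) Since $\dot f_i\ge-\Lambda f_i$, we have $f\ge\theta':=\theta e^{-\Lambda\tau}$ on $Z\times[s,s+\tau]$. On $Z$ we also have $\dot f\ge\mathcal L_Zf-Af$. By comparison, $f\ge\theta'/e$ on $Z\times[s,s']$. Hence, for $j\in W\setminus Z$ and $t\in[s+\tau,s']$,
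$$
\dot f_j\ge(\mathcal L_{W\setminus Z}f)_j-Af_j+\frac{\theta'}e\sum_{i\in Z}a_{ji}.
$$
The source terms sum to at least $\theta'A/(e(1+Q))$. Part (ii) for the smaller set $W\setminus Z$ finishes the proof of (i).

(ii) We may assume $k=0$. Consider the solution of $\dot f=\mathcal L_Wf$ that vanishes before some time and equals a coordinate vector at that time. Apply (i) at most $|W|$ times, enlarging $Z$ each time. This shows that, at every later time, some coordinate of this solution is at least a fixed positive constant. Comparison and variation of constants now give (ii). ∎

### 2.3 Proof of Theorem 1(b)

All constants here depend only on $G,\kappa,\tau,Q$. We measure time by the clock
$$\Theta(t)=\int_0^t(\underline a/\kappa)^\ell,\qquad \dot\Theta\le\min\{1,\underline a/\kappa\}.$$

Say that a nonincreasing function $E$ *contracts* if there are constants $c,c'>0$ such that $E(t)\le(1-c)E(t_0)$ whenever $\Theta(t)-\Theta(t_0)\ge c'$. Since $\underline a$ is nonincreasing, iteration shows that $E$ contracts if, for some $m\le\ell$ and all $t_0$,

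$$
E(t_0+T_m)\le\big(1-b_m\underline a(t_0+T_m)^m\big)E(t_0).\tag{5}
$$

On a reciprocal component $C$ we have the following fact.

$(*)$ *If $f\ge0$, $\dot f\ge\mathcal L_Cf$ and $f_k(s)\ge\theta$ for one $k\in C$, then after a bounded clock time $f\ge c\theta$ on all of $C$, permanently.*

Indeed, in Lemma 6(i) we have $A\ge\underline a$ whenever $Z\ne C$. So each enlargement of $Z$ takes clock time at most $\tau+1/\kappa$.

**Step 1: the oscillation on $C_0$ contracts.** If $C_0$ is not reciprocal, the proof of (4) gives (5) with $m=\ell(C_0)$. If it is reciprocal, let $[u_-,u_+]$ be the range of $u$ on $C_0\times[t_0-\tau,t_0]$, and fix $k\in C_0$. One of $u-u_-$ and $u_+-u$ is at least $(u_+-u_-)/2$ at $(k,t_0)$. Apply $(*)$ to it.

**Step 2: the other components.** Let $W\supset C_0$ be closed, and let $C$ be a further component such that $W\cup C$ is closed. Suppose $u\le b$ on $W$ from time $t_1-\tau$ on. We claim that
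$$
E(t)=\max_{i\in C}\max_{s\in[t-\tau,t]}(u_i(s)-b)_+
$$
contracts for $t\ge t_1$.

Let $t_0\ge t_1$ with $E(t_0)>0$, and put $f=1+(b-u)/E(t_0)$. Then $f\ge0$ on $C$ and $f\ge1$ on $W$. If $C$ is not reciprocal, Lemma 5 gives (5) with $m=\ell(C)$.

If $C$ is reciprocal, put $g_i=\sum_{j\in W}a_{ij}$ and $k=\sum_{i\in C}g_i\ge\underline a$. On $C$,
$$
\dot f_i\ge(\mathcal L_Cf)_i+g_i(1-f_i)\ge(\mathcal L_Cf)_i-kf_i+g_i .
$$
The integral $\int_{t_0}^tk$ reaches $1$ within clock time $1/\kappa$. At that moment Lemma 6(ii) gives $\max_Cf\ge c$. By the first inequality, $\min\{f,1\}$ is a supersolution for $\mathcal L_C$. Applying $(*)$ to it proves the claim.

**Step 3.** Order the components, starting with $C_0$, so that every initial union is closed. Fix $t_0$. By Step 1, after a bounded clock time the values of $u$ on $C_0$ stay in an interval of length at most $D(t_0)/4$.

Apply Step 2 to $u$ and $-u$ on each further component in turn. After another bounded clock time, enlarging the interval by $D(t_0)/(8N)$ at each end captures that component too. The clock does not depend on $e$, so $D$ halves within a bounded clock time. Hence
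$$\int_0^\infty\underline a^\ell D\,dt=\kappa^\ell\int D\,d\Theta\le KD(0).$$
By (3) and condition (b), $X(\infty)<\infty$. Then (4) gives exponential decay. ∎

### 2.4 Proof of Corollary 2

For $\psi_\beta$ we have $Q\le(1+2\tau V_0)^{2\beta}$. So the first assertion follows from Theorem 1(b).

Now let $C_0$ be a directed cycle and $\beta\le1/2$. Only Step 1 needs a new proof, and constants may now depend on the data. At time $t_0$, let the longest edge of the cycle leave agent $k$ and have length $R-1$. Put
$$H=\frac{R^{2\beta}}{1+2D(0)},\qquad J=[t_0,\ t_0+H+N\tau].$$

On $J$, each delayed distance differs from the corresponding distance at time $t_0$ by at most $R/2+O(1)$. So all weights of the cycle are at least $cR^{-2\beta}$, and the weight of agent $k$ is at most $c'R^{-2\beta}$. Thus $J$ has bounded clock length, and every nonnegative solution satisfies $f_k\ge cf_k(t_0)$ on $J$.

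Each agent $i$ of the cycle has a single neighbour $j$. If $f_j\ge\theta$ on $J$ from time $s$ on, then $\dot f_i\ge a_{ij}(\theta-f_i)$ from time $s+\tau$ on. Hence $f_i\ge c\theta$ on $J$ from time $s+\tau+H/N$ on. Going round the cycle proves $(*)$ for solutions, and Step 1 follows. ∎

### 2.5 Proof of Theorem 4

We adapt the first-order reduction used in [10]. Let $\Psi(z)=\int_0^z\psi(|r|)\,dr$. The chain rule for continuous functions of bounded variation gives
$$
d\Big(v_i-\sum_{j\in\mathcal N_i}\Psi\big(x_j(t-\tau_{ij})-x_i\big)\Big)=\sum_{j\in\mathcal N_i}a_{ij}\,v_j(t-\tau_{ij})\,d\tau_{ij}.
$$
The right side has finite total mass, the velocities are bounded, and $\Psi$ is Lipschitz. So there is a constant $B$ such that $\big|\sum_{j\in\mathcal N_i}\Psi(x_j(t)-x_i(t))\big|\le B$ for all $i$ and $t$.

Fix $t$, and suppose agent $i$ lies within $R$ of the leftmost agent. Every term of its sum is at least $-\Psi(R)$. So all its neighbours lie within $R+\Psi^{-1}(B+N\Psi(R))$ of the leftmost agent. Following a path shows that a fixed root is at bounded distance from the leftmost agent. The same holds for the rightmost agent.

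All edge weights are therefore bounded below by a positive constant. Inequality (4), with this constant in place of $\underline a$, gives alignment. ∎

## 3. Realizing prescribed motions by delays

We turn to Theorem 3. Rescaling time and restricting to a line, we may take $\kappa=1$ and $d=1$. Write $\psi=\psi_\beta$ and $\alpha=2\beta$, so that $\psi(r)\sim r^{-\alpha}$.

From now on all estimates concern sufficiently large $t$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on $t$.

Let $H$ be a rooted digraph with a *leader* $0$, who listens to nobody. Consider $C^2$ trajectories with $z_0(t)=t$ and $\dot z_i\to0$ for $i\ne0$. For $i\to j$ put
$$
\psi_{ij}=\psi(|z_j-z_i|),\qquad F_{ij}=\psi_{ij}\,(\dot z_j-\dot z_i).
$$
Call the motion *balanced* if there are positive continuous functions $\omega_i\to0$ for $i\ne0$ such that, with $\omega_0=0$, every $i\neq0$ satisfies:

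- **(B1)** For $j\in\mathcal N_i$, we have $|F_{ij}|+|\ddot z_i|\lesssim\omega_i$ and $\psi_{ij}(\omega_i+\omega_j)=o(\omega_i)$.
- **(B2)** $\max_jF_{ij}-\ddot z_i\gtrsim\omega_i$ and $\ddot z_i-\min_jF_{ij}\gtrsim\omega_i$.
- **(B3)** $\omega_i(t+s)-\omega_i(t)$ and $\ddot z_i(t+s)-\ddot z_i(t)$ are $o(\omega_i(t))$, uniformly for bounded $s$.

A balanced motion need not solve (1). We turn it into an exact solution on a larger digraph $\widehat H$.

For each $i\ne0$ choose a neighbour $\pi(i)$ one step closer to the leader. Replace $i$ by the *cluster*
$$\{(i,j,c):j\in\mathcal N_i,\ c\in\mathbb Z/4\},$$
and call $(i,\pi(i),0)$ the *port* of $i$. The leader is its own port. In $\widehat H$, the members of each cluster all listen to one another. In addition, $(i,j,c)$ listens to the port of $j$.

**Lemma 7.** Suppose $H$ has a balanced motion, and let $\tau>0$. Then there are a number $V$, continuous delays in $[0,\tau]$, and a solution of (1) on $\widehat H$ in which the leader has velocity $V+1$ and all other velocities tend to $V$.

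*Proof.* We first prescribe the trajectories and then solve for the delays.

Rescale the $\omega_i$ so that both gaps in (B2) are at least $2\omega_i$. Choose $C$ with $|F_{ij}-\ddot z_i|\le C\omega_i$. By (B1), $|z_i-z_j|\to\infty$ on edges. Since $\psi'/\psi\to0$ at infinity, differentiating $F_{ij}$ and using (B1) gives $\dot F_{ij}=o(\omega_i)$.

**Trajectories.** Fix a smooth function $f$ supported in $(-2,2)$ with
$$
-\tfrac12\le f\le1,\qquad f=1\text{ on }[-\tfrac12,\tfrac12],\qquad \textstyle\int f=0 .
$$
Set $M=6(C+2)/\psi(1)$ and $L=4M\|f'\|_\infty$.

For each $i\ne0$ and each large integer $k$, let $j^+$ maximize and $j^-$ minimize $F_{ij}(kL)$. Give agent $(i,j^\pm,k\bmod4)$ the *pulse*
$$\pm M\omega_i(kL)\,f(t/L-k),$$
called positive or negative according to the sign chosen. The pulses of any one agent have disjoint supports.

For $p=(i,j,c)$, let $e_p$ be the sum of its pulses, and define
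$$
y_p=z_i+\int_{-\infty}^te_p,\qquad x_p=Vt+y_p,\qquad x_0=(V+1)t .
$$
Then $y_p-z_i\to0$, $\dot y_p\to0$ and $|\dot e_p|\le(\frac14+o(1))\omega_i$.

Put zero delay on every edge leaving a cluster. By (B1), this edge exerts on $p$ the force $F_{ij}+o(\omega_i)$. So the edges inside the cluster must supply a force $\omega_ig_p$, where
$$
g_p=\frac{\ddot z_i-F_{ij}+\dot e_p}{\omega_i}+o(1).
$$
The function $g_p$ is continuous and does not depend on $V$. It satisfies $|g_p|\le C+1$. By (B2), (B3) and the bound on $\dot F_{ij}$, we have $g_p\le-1$ during a positive pulse of $p$, and $g_p\ge1$ during a negative one.

**Weights.** Fix $p$ and $t$. For $q$ in the same cluster put $E_q=(e_q-e_p)/\omega_i$, so that $|E_q|\le3M$. At every time some member has $e_q/\omega_i=M+o(1)$, and another has $e_q/\omega_i=-M+o(1)$. Therefore:

- $\max_q|E_q|\ge M/2$ always;
- $\max_qE_q\ge M/3$ unless $p$ is in a positive pulse;
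- $\min_qE_q\le-M/3$ unless $p$ is in a negative pulse.

Define
$$
b(\xi)=\frac{\psi(1)}{1+e^{-\xi}},\qquad \Phi(\lambda)=\sum_qb(\lambda E_q)E_q .
$$
For $\lambda>0$ we have $b(\lambda E)E\ge\frac12\psi(1)E_+-1/\lambda$. Let $\lambda_0$ be twice the number of vertices of $\widehat H$. During a positive pulse of $p$ we get $\Phi(\lambda_0)\ge-\frac12$. At all other times we get $\Phi(\lambda_0)\ge C+\frac32$. The symmetric bounds hold at $-\lambda_0$. Thus, in every case,

$$
\Phi(-\lambda_0)\le g_p-\tfrac12,\qquad \Phi(\lambda_0)\ge g_p+\tfrac12. \tag{6}
$$

Moreover, $\Phi'=\sum_qb'(\lambda E_q)E_q^2$ is bounded below on $[-\lambda_0,\lambda_0]$ by a positive constant independent of $t$.

**Delays.** Let $\varrho_q(\lambda)=\psi^{-1}(b(\lambda E_q))$. For $|\lambda|\le\lambda_0$, these numbers lie in a fixed compact subset of $(1,\infty)$ and have bounded $\lambda$-derivatives. With the delays $\tau_{pq}=\varrho_q/V$, the force on $p$ from its own cluster is exactly $\omega_i\widetilde\Phi(\lambda)$, where
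$$
\widetilde\Phi(\lambda)=\sum_{q\ne p}\psi\big(|\varrho_q+y_p(t)-y_q(t-\varrho_q/V)|\big)\,
\frac{\dot y_q(t-\varrho_q/V)-\dot y_p(t)}{\omega_i(t)} .
$$
We know that $y_p-y_q\to0$, $\dot y_q\to0$ and $|\ddot y_q|\lesssim\omega_i$. Hence, for $V\ge1$,
$$
\|\widetilde\Phi-\Phi\|_{C^1[-\lambda_0,\lambda_0]}\le C'/V+o(1),
$$
with $C'$ independent of $V$.

Fix $V$ large. Then all these delays lie in $[0,\tau]$, and for large $t$ the function $\widetilde\Phi$ is strictly increasing. By (6), the equation $\widetilde\Phi(\lambda)=g_p(t)$ has a unique solution $\lambda_p(t)\in(-\lambda_0,\lambda_0)$. This solution is continuous in $t$.

The delays $\tau_{pq}$ occur only in the equation of agent $p$, so the choices for different agents are compatible. The prescribed trajectories therefore solve (1) exactly for all large $t$. It remains to shift the origin of time. ∎

## 4. The digraph and its motion

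In this section and the next, $0<\alpha\le1$ and $h=\lfloor1/\alpha\rfloor$, unless stated otherwise. Thus $\alpha h\le1<\alpha(h+1)$. Fix $\eta=10^{-3}$ and $n_0=10^4$.

The digraph $H_h$ consists of a leader and two identical *units* $A$ and $B$. Each unit consists of groups $I_{s,b}$ and $K_{s,b}$, for $1\le s\le h$ and $b\in\{2,3\}$. Every group has $n_0$ vertices. We call $s$ the *level*, and we omit $b$ when it is irrelevant. The edges are as follows.

- Each vertex of $I_{s,b}$ listens to all of $K_{s,b}$. If $s\ge2$, it also listens to all of $I_{s-1,b}$. If $s=1$, it also listens to the leader and to the group $K_{1,2}$ of the other unit.
- Each vertex of $K_{s,b}$ listens to all of $I_{s,5-b}$. If $s<h$, it also listens to all of $K_{s+1,b}$.

The distance to the leader is $s$ from $I_s$ and $s+1$ from $K_s$. In $\widehat H_h$ the ports keep these distances, and other cluster members are at most one step further. Every member of a $K_h$ cluster listens directly to a port at distance $h$. Hence

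$$
\widehat H_h\ \text{ has depth exactly }h+1.\tag{7}
$$

The idea of the motion is the following. We keep $I_{s,b}$ at a distance $r_s$ from $K_{s,b}$, while the other edges within a unit have a larger length, of order $R$. Each level then weakens the leader's pull by a factor of order $(r_s/R)^\alpha$. Members of a group take turns being fastest or slowest, which stops $I_s$ from drifting away from $K_s$. The two units take turns increasing their lengths $R$, each using the other as a brake.

A *schedule* consists of a number $\varepsilon\in(0,1)$, a smooth function $\mu>0$ and, for each unit, smooth functions
$$y,\qquad Y_s>0,\qquad r_s>0,\qquad \sigma_s\in[0,1]\qquad(1\le s\le h),$$
with $w_s:=\dot Y_s>0$. Superscripts indicate the unit when necessary. Put
$$
R=Y_h,\qquad \Omega_0=t^{-\alpha},\qquad \Omega_s=R^{-\alpha}w_s,\qquad S=y^A-y^B .
$$
We require the following in both units.

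- **(S1)** $Y_s\asymp R\lesssim t^{1-\varepsilon}$, $\ Y_{s+1}\le\eta Y_s$, $\ w_{s+1}\le\eta w_s$, $\ r_s\to\infty$, $\ r_s\le\eta Y_s$ and $|\dot r_s|\le\eta w_s$.
- **(S2)** $r_s^{-\alpha}w_s\asymp\Omega_{s-1}$.
- **(S3)** $|\ddot r_s|\lesssim t^{-\alpha}w_s$. For $k=1,2$, also $|w_s^{(k)}|\lesssim t^{-k\alpha}w_s$ and $|\sigma_s^{(k)}|\lesssim t^{-k\alpha}$.
- **(S4)** $\dot y\to0$, $\ \ddot y\sim\mu$, $\ \dot\mu=o(\mu)$, $\ \mu=o(\Omega_{h-1})$ and $\mu\le16\Omega_h$. Wherever $\sigma_h<1$, also $\mu\ge4\Omega_h$.
- **(S5)** $S\ge10(Y_1^A+Y_1^B)$ and $|\dot S|\lesssim(S/t)^\alpha$.
- **(S6)** Wherever $\sigma_{s+1}>0$, we have $\sigma_s=1$. Wherever $\sigma_1^A>0$, we have $\dot S\gtrsim(S/t)^\alpha$ and $\dot S\ge50(w_1^A+w_1^B)$. Wherever $\sigma_1^B>0$, the same two bounds hold for $-\dot S$.

**Lemma 8.** If a schedule exists, then $H_h$ has a balanced motion.

*Proof.* By (S1) and (S2),

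$$
\Omega_h\lesssim\dots\lesssim\Omega_0=t^{-\alpha},\qquad w_s\lesssim(r_s/t)^\alpha\to0.\tag{8}
$$

Choose a smooth $1$-periodic function $\varphi$ of mean zero such that
$$
-\eta\le\varphi\le1,\qquad \varphi=1\text{ on }[0,1/n_0],\qquad |\varphi|\le\eta\text{ on }[1/4,3/4].
$$
Let $\Gamma$ be a periodic primitive of $\varphi$. Put $\nu=t^{-\alpha+\alpha\varepsilon/2}$, so that $t^{-\alpha}=o(\nu)$ and $\nu=o(R^{-\alpha})$. For the $c$-th member of a group, set $\theta=c/n_0+\int_1^t\nu$ and define

$$
z=\begin{cases}
y+bY_s-\dfrac{w_s}{\nu}\,\Gamma(\theta)&\text{in }K_{s,b},\\[2mm]
y+bY_s+r_s+\dfrac{w_s}{\nu}\big(20\,\Gamma(\theta)-4\sigma_s\Gamma(\theta+\tfrac12)\big)&\text{in }I_{s,b}.
\end{cases}
$$

Take $\omega_i=\Omega_{s-1}$ on $I_s$ and $\omega_i=\Omega_s$ on $K_s$.

**Velocities.** By (S3), the normalized velocity $(\dot z-\dot y)/w_s$ equals, up to $o(1)$,
$$
b-\varphi(\theta)\quad\text{in }K_{s,b},\qquad
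b+20\varphi(\theta)-4\sigma_s\varphi(\theta+\tfrac12)+\dot r_s/w_s\quad\text{in }I_{s,b}.
$$
At every time, one member of each group has $\theta\in[0,1/n_0]$ modulo $1$, and another has $\theta+\frac12$ in this interval. So the extreme normalized velocities are as follows, with errors below $0.03$.

| Group | Minimum | Maximum |
|---|---|---|
| $K_{s,b}$ | $b-1$ | at most $b$ |
| $I_{s,b}$ | $b-4\sigma_s$ | $b+20$ |

In particular $|\dot z-\dot y|\le24w_s$, so $\dot z\to0$.

**Accelerations.** By (S3), $\ddot z-\ddot y=O(\nu w_s)=o(\Omega_s)$. By (S4) and (8), it follows that
$$\ddot z_i=\mu+o(\omega_i)=O(\omega_i).$$
Moreover $\ddot z_i=o(\omega_i)$ unless $i\in K_h$. The logarithmic derivatives of $\mu$ and of every $\Omega_s$ tend to zero. This proves (B3).

**Condition (B1).** By (8), the oscillating terms in the positions are $O(w_s/\nu)=o(r_s)$. Together with (S1), (S5) and (8), this gives the following orders of magnitude.

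| Edge | Length $\asymp$ | Relative speed $\lesssim$ |
|---|---|---|
| $I_s\to K_s$, same unit | $r_s$ | $w_s$ |
| $I_s\to I_{s-1}$ | $R$ | $w_{s-1}$ |
| $I_1\to$ leader | $t$ | $1$ |
| $I_1\to$ other unit | $S$ | $(S/t)^\alpha$ |
| $K_s\to I_s$ or $K_{s+1}$ | $R$ | $w_s$ |

Using (S2), we obtain $|F_{ij}|\lesssim\omega_i$ and $\psi_{ij}\to0$ on every edge. We also have $\omega_j\lesssim\omega_i$, except when $j\in I_s$ and $i\in K_s\cup I_{s+1}$. In that case (S2) gives
$$
\psi_{ij}\omega_j\asymp R^{-\alpha}r_s^{-\alpha}w_s=r_s^{-\alpha}\omega_i=o(\omega_i).
$$
This proves (B1).

**Condition (B2) outside $K_h$.** Here $\ddot z_i=o(\omega_i)$. So it suffices to find a positive force and a negative force, each of order $\omega_i$.

Let $i\in I_s$. A positive force comes from the leader if $s=1$, and from the fastest neighbour in $I_{s-1}$ if $s\ge2$. For the negative force there are three cases.

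- If $\sigma_s=0$, the slowest neighbour in the unit's own $K_s$ is slower than $i$ by at least $0.9w_s$. By (S2), its force has order $\omega_i$.
- If $\sigma_s>0$ and $s\ge2$, then $\sigma_{s-1}=1$. The slowest neighbour in $I_{s-1}$ has velocity at most $\dot y-0.97w_{s-1}$. So it is slower than $i$ by at least $0.9w_{s-1}$.
- If $\sigma_s>0$ and $s=1$, then by (S6) the neighbours in the other unit are slower than $i$ by at least $|\dot S|/2\gtrsim(S/t)^\alpha$.

Now let $i\in K_s$ with $s<h$. Its fastest neighbour in $I_s$ is faster by at least $18w_s$. Its neighbours in $K_{s+1}$ are slower by at least $0.9w_s$.

**Condition (B2) on $K_h$.** All edges leaving $i\in K_h$ have lengths in $[(1-2\eta)R,(1+2\eta)R]$. So $R^\alpha\psi_{ij}\in[0.99,1.01]$. The velocity table gives
$$
\max_jF_{ij}\ge18\,\Omega_h,\qquad \min_jF_{ij}\le2.1\,\Omega_h .
$$
When $\sigma_h=1$, it gives $\min_jF_{ij}\le-1.9\,\Omega_h$. Since $\ddot z_i=\mu+o(\Omega_h)$, condition (B2) follows from (S4). ∎

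## 5. Construction of the schedule

A *cutoff* means a smooth function with values in $[0,1]$.

### 5.1 The case $\alpha<1$

Since $\alpha(h+1)>1$, we can fix $\varepsilon\in(0,\alpha/2)$ with

$$
\alpha+\alpha h(1-2\varepsilon)>1+\varepsilon.\tag{9}
$$

Since $\alpha<1$, we can choose positive integers $m_1,\dots,m_h$ successively so that
$$m_s-2\ge\alpha(m_1+\dots+m_s).$$

For a large constant $L$, to be fixed below, put
$$
\bar R=t^{1-\varepsilon},\qquad \Delta=t^{-\alpha\varepsilon}=(\bar R/t)^\alpha,\qquad T=L\bar R/\Delta .
$$
Then $t^\alpha=o(T)$ and $T=o(t)$. A subscript $n$ on these functions denotes the value at $t_n=2^n$. We call $[t_n,t_n+T_n]$ the $n$-th *window*. For $\chi\in C_c^\infty(0,1)$ and numbers $a_n$, write
$$
[a_n\chi](t)=\sum_{n\text{ large}}a_n\,\chi\big((t-t_n)/T_n\big).
$$

Fix the following functions in $C_c^\infty(0,1)$, independently of $L$.

- A function $\zeta$ equal to $1$ on an interval $J^A$ and to $-1$ on an interval $J^B$, with $\int_0^\xi\zeta\ge0$ for all $\xi$ and $\int_0^1\zeta>0$.
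- A cutoff $\chi_0$ equal to $1$ on the support of $\zeta$.
- For $U\in\{A,B\}$, nonzero cutoffs $\chi_1^U,\dots,\chi_{h+1}^U$ supported in $J^U$, each equal to $1$ on the support of the next. We take $\chi^B_{h+1}$ to be a translate of $\chi^A_{h+1}$.

Define $\rho_n>0$ by

$$
t_n^{-\alpha}\prod_{k=1}^h\big(t_n^{2\varepsilon-1}+\rho_n^{m_k}\big)^\alpha=\frac{\Delta_n^{1/2}}{T_n}.\tag{10}
$$

By (9), the left side at $\rho_n=0$ is at most $t_n^{-1-\varepsilon}$. The right side exceeds this and is $o(t_n^{-\alpha})$. So $\rho_n$ exists for large $n$, and $\rho_n\to0$. Set
$$
\sigma_s^U=[\chi_s^U],\qquad \rho^{\circ}=[\rho_n\chi_0],\qquad \rho^U=\rho^{\circ}+\tfrac12[\chi_{h+1}^U].
$$
For each $\rho\in\{\rho^{\circ},\rho^A,\rho^B\}$ define, with the corresponding superscript,
$$
r_s=t^\varepsilon+\bar R\rho^{m_s},\qquad
w_s=(\eta/2)^s\,\Delta\prod_{k\le s}(r_k/\bar R)^\alpha .
$$
For the two units, let $Y_s=\int_{t_*}^tw_s$ with $t_*$ large.

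**Conditions (S1)–(S3).** Since $r_s\le2\bar R$, we have $w_{s+1}\le\eta w_s$, and hence $Y_{s+1}\le\eta Y_s$.

The integral of $w_s^U$ over the $n$-th window is
$$
L\bar R_n\Big((\eta/2)^s\int_0^1(\chi_{h+1}^U/2)^{\alpha(m_1+\dots+m_s)}+o(1)\Big).
$$
Outside the windows, $w_s\le t^{-\alpha+\alpha\varepsilon}$. This contributes $o(\bar R_n)$ on $[t_n,t_{n+1}]$, because $\varepsilon<\alpha/2$. Summing gives $Y_s(t_n)\sim c_sL\bar R_n$, where $c_s>0$ depends neither on $L$ nor on the unit. Both $Y_s$ and $\bar R$ increase, and $\bar R_{n+1}/\bar R_n=2^{1-\varepsilon}<2$. Hence

$$
\frac12\le \frac{Y_s}{c_sL\bar R}\le2. \tag{11}
$$

This gives (S2) and $Y_s\asymp R\asymp t^{1-\varepsilon}$. For large $L$ it also gives $r_s\le\eta Y_s$.

The product in the definition of $w_s$ is at least $\rho^{m_s-2}$, by the choice of the $m_k$. It is also at least $t^\varepsilon/\bar R$, because $\alpha s\le1$. Combining these bounds, and differentiating $r_s$, we obtain
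$$
w_s\ge\frac{cL}{T}\big(t^\varepsilon+\bar R\rho^{m_s-2}\big),\qquad
|r_s^{(k)}|\le\frac{C}{T^k}\big(t^\varepsilon+\bar R\rho^{m_s-2}\big)\quad(k=1,2),
$$
with $c$ and $C$ independent of $L$.

Fix $L$ large. Then $|\dot r_s|\le\eta w_s$, which completes (S1). Also $|\ddot r_s|\lesssim w_s/T\lesssim t^{-\alpha}w_s$. Since $w_s\lesssim t^{-\alpha}r_s$, we get $|r_s^{(k)}|\lesssim t^{-k\alpha}r_s$ for $k=1,2$. Differentiating the formula for $w_s$ gives its bounds in (S3), and these hold for $w_s^{\circ}$ as well. Finally, $|\sigma_s^{(k)}|\lesssim T^{-k}\lesssim t^{-k\alpha}$.

**The common acceleration.** Define
$$
\mu=8(c_hL\bar R)^{-\alpha}w_h^{\circ}\ \asymp\ t^{-\alpha}\prod_{k\le h}(r_k^{\circ}/\bar R)^\alpha .
$$
Then $\dot\mu=o(\mu)$. In each unit $w_h^{\circ}\le w_h$, with equality wherever $\sigma_h<1$. So (11) gives $\mu\le16\Omega_h$ everywhere, and $\mu\ge4\Omega_h$ wherever $\sigma_h<1$. Furthermore,
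$$\mu/\Omega_{h-1}\lesssim(r_h^{\circ}/\bar R)^\alpha\to0.$$

Outside the windows, (9) gives $\mu\lesssim t^{-1-\varepsilon}$. On the $n$-th window, (10) gives $\mu\lesssim\Delta_n^{1/2}/T_n$, with a matching lower bound where $[\chi_0]=1$. Since $\sum_n\Delta_n^{1/2}<\infty$, the function $\mu$ is integrable.

**Conditions (S4)–(S6).** For a large constant $L'$, define
$$
S=L'\int_{-\infty}^t[\Delta_n\zeta],\qquad \dot y^B=-\int_t^\infty\mu,\qquad y^A=y^B+S .
$$
The function $\ddot S$ is supported where $[\chi_0]=1$, and there it is $O(\Delta_n/T_n)=o(\mu)$. Also $\dot S\to0$. This completes (S4).

By the choice of $\zeta$, we have $S\asymp L'\bar R$ with constants independent of $L'$. In the $n$-th window, $\dot S=L'\Delta_n$ where $\sigma_1^A>0$, and $\dot S=-L'\Delta_n$ where $\sigma_1^B>0$. Since $Y_1\lesssim\bar R$ and $w_1\le\Delta$, conditions (S5) and (S6) hold for large $L'$.

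### 5.2 The case $\alpha=1$

Here $h=1$, and we drop the index $s$. Put $\xi=\log\log t$. For a smooth periodic function $a$,
$$
\frac{d}{dt}\,t^{a(\xi)}=(a+a')(\xi)\,\frac{t^{a(\xi)}}{t},\qquad
\frac{d^2}{dt^2}\,t^{a(\xi)}=O\big(t^{a(\xi)-2}\big).
$$

Take $a(\xi)=0.4+0.1\sin10\xi$. Choose periodic cutoffs $\chi_1^A$ supported in $\{a+a'>0.1\}$ and $\chi_1^B$ supported in $\{a+a'<-0.1\}$. For each unit, choose also a periodic cutoff $\chi_2$ that equals $1$ on some interval, arranged so that $\chi_1=1$ on the support of $\chi_2$.

For small constants $\varepsilon,\eta'>0$, define in each unit
$$
\sigma=\chi_1(\xi),\qquad q=\tfrac14t^{-\varepsilon(1-\chi_2(\xi))},\qquad
Y=\exp\int_{t_*}^t\frac{q(s)}{s}\,ds,\qquad r=\eta'qY .
$$
Define also
$$
\mu=2t^{-1-\varepsilon},\qquad S=t^{a(\xi)},\qquad \dot y^B=-\int_t^\infty\mu,\qquad y^A=y^B+S .
$$

Since $\chi_2=1$ on a periodic family of intervals, $t^c\le Y\le t^{1/4}$ for some $c>0$ independent of $\varepsilon$. Fix $\varepsilon<\min\{c,1/2\}$. Then $r\to\infty$.

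We have $w=qY/t=r/(\eta't)$. For $k=1,2$ we also have $|r^{(k)}|\le Cr/t^k$, with $C$ independent of $\eta'$. So (S1)–(S3) hold for small $\eta'$.

Next, $\Omega_1=q/t$, so $\mu/\Omega_1=8t^{-\varepsilon\chi_2(\xi)}$. This ratio is at most $8$, and it equals $8$ wherever $\sigma<1$. Also $\mu=o(1/t)$, $\dot S\to0$ and $\ddot S=O(t^{-3/2})=o(\mu)$. This gives (S4).

Finally, $S\ge t^{0.3}$ and $\dot S=(a+a')S/t$, whereas $Y\le t^{1/4}$ and $w\le t^{-3/4}$. This gives (S5) and (S6).

### 5.3 Proof of Theorem 3

Let $\widehat H_0$ consist of a leader and one agent who listens to it. Let $G_\gamma$ be the union of $\widehat H_0,\dots,\widehat H_{\gamma-1}$ with their leaders identified. The leader is the only root, so by (7) the depth of $G_\gamma$ is $\gamma$. This digraph does not depend on $\beta$, $\kappa$ or $\tau$.

Let $\alpha=2\beta>1/\gamma$. Then $h=\lfloor1/\alpha\rfloor\le\gamma-1$. Give every agent outside $\widehat H_h$ the leader's trajectory and zero delays. These agents satisfy (1).

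If $\alpha\le1$, the schedules above, together with Lemmas 8 and 7, give the required delays and solution on $\widehat H_h$.

If $\alpha>1$, then $h=0$ and we use zero delay. While the gap $z=x_0-x_1$ is positive, the quantity $\dot z+\int_0^z\psi$ is conserved. Choose $z(0)>0$ and $\dot z(0)>\int_0^\infty\psi$. Then $\dot z$ converges to a positive limit. ∎
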